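\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{\indent\bf Theorem}[section]
\newtheorem{lem}[thm]{\indent\bf Lemma}
\newtheorem{prop}[thm]{\indent\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}{\indent\it Remark}[section]
\numberwithin{equation}{section}
\def\re{\mathrm{Re\,}}
\def\im{\mathrm{Im\,}}
\def\z{\mathfrak{z}}
\def\s{\mathfrak{s}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\Oa{\Omega_{\mathbf{a}}}
\def\Ob{\Omega_{\mathbf{b}}}
\def\ti{\theta_{\infty}}
\def\sn{\mathrm{sn}}
\def\cn{\mathrm{cn}}
\def\dn{\mathrm{dn}}
\def\PV{(P$_{\mathrm{V}}$)}
\begin{document}
\title[Exact elliptic representation]{Exact elliptic representation of the fifth Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The elliptic asymptotics of a general fifth Painlev\'e transcendent is shown to be the first term of a Borel summable series whose sum is the transcendent itself. The coefficients are universal polynomials in the $\sn$-function, its derivative and a correction function written with the $\vartheta$-function. The representation holds for all parameters, with uniform constants and without excluded discs, in each quadrant up to a logarithmic distance from the axes. The remainder at the least term is exponentially small. A formula for the late terms shows that the series diverges and that our bound for the remainder is sharp.
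\end{abstract}
\allowdisplaybreaks

\section{Introduction}\label{sc1}
Let $\theta=(\theta_0,\theta_1,\ti)\in\mathbb{C}^3$ be arbitrary. Every solution of the fifth Painlev\'e equation
\begin{align*}
\tag*{(P$_\mathrm{V}$)}
y''={}&\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)(y')^2-\frac{y'}x
+\frac{(y-1)^2}{8x^2}\Bigl((\theta_0-\theta_1+\ti)^2y-\frac{(\theta_0-\theta_1-\ti)^2}y\Bigr)\\
&+(1-\theta_0-\theta_1)\frac yx-\frac{y(y+1)}{2(y-1)}
\end{align*}
continues meromorphically to the universal covering of $\mathbb{C}\setminus\{0\}$, and its behaviour as $x\to\infty$ depends on the direction. Andreev and Kitaev \cite{AK} described it on the real axis in terms of monodromy data, and the imaginary axis is treated in \cite{AK2}, \cite{S18}. The truncated solutions are known to be Borel sums of their transseries \cite{Costin}.

Between the axes a general solution follows an elliptic function, as in the classical theory of Boutroux \cite{B} (see \cite{K}, \cite{FIKN} for other Painlev\'e equations). For \PV, Shimomura \cite[Theorem 2.1]{S} obtained the representation
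\[
\psi(x):=\frac{y(x)+1}{y(x)-1}=A_\phi^{1/2}\sn\bigl((x-x_0)/2+\Delta(x);A_\phi^{1/2}\bigr),\qquad \Delta(x)=O(x^{-\delta}),
\]
with $\delta<1/4$, in a strip along a fixed ray $\arg x=\phi$ from which discs around the poles are removed. In \cite{S24} he improved the bound to $O(x^{-1})$ and expressed $\Delta(x)$ by integrals up to $O(x^{-2})$; see also \cite{S25}. Expansions to all orders in the elliptic regime have been studied as formal objects. For (P$_{\mathrm{I}}$) Iwaki \cite{I} constructed one by the topological recursion, and its Borel summability is a working hypothesis in \cite{I}, \cite{IM}, \cite{I25}. Formal expansions of the $\tau$-function of \PV\ along the axes are found in \cite{LNR}, \cite{NN}.

In this paper we turn the elliptic asymptotics of \PV\ into an identity. We show that $\psi(x)$ equals the Borel sum of a series $\sum_{n\ge0}\psi_n(x)x^{-n}$ whose first term is the $\sn$-function, and that the remainder after $N$ terms is at most
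\[
C\,\Gamma(N)(R_\phi|x|)^{-N}
\]
(Theorem \ref{thm2.1}). Here $R_\phi$ is an explicit period, and $C$ depends neither on $N$ nor on $\phi$. The result holds wherever $R_\phi|x|$ is large, which is the whole quadrant except for logarithmic neighbourhoods of the axes. We also determine $\psi_n(x)$ for large $n$ (Theorem \ref{thm2.2}). This shows that $R_\phi$ is best possible, and that in the excluded neighbourhoods the terms of the series cease to be small. Those neighbourhoods, in which the elliptic function degenerates, are not treated here.

Solutions are labelled by means of the linear system \cite{JM}, \cite{AK}
\begin{equation}\label{1.1}
\frac{d\Xi}{d\xi}=\Bigl(\frac x2\sigma_3+\frac{\mathcal{A}_0}\xi+\frac{\mathcal{A}_1}{\xi-1}\Bigr)\Xi,\qquad
\mathcal{A}_0=\begin{pmatrix}\z+\theta_0/2&-\upsilon(\z+\theta_0)\\ \z/\upsilon&-\z-\theta_0/2\end{pmatrix},
\end{equation}
\[
\mathcal{A}_1=\begin{pmatrix}-\z-(\theta_0+\ti)/2&\upsilon y(\z+(\theta_0-\theta_1+\ti)/2)\\ -(\upsilon y)^{-1}(\z+(\theta_0+\theta_1+\ti)/2)&\z+(\theta_0+\ti)/2\end{pmatrix}.
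\]
Apart from an equation for the gauge parameter $\upsilon$, its monodromy is preserved when
\begin{equation}\label{1.2}
\begin{split}
xy'&=xy-2\z(y-1)^2-\tfrac12(y-1)\bigl((\theta_0-\theta_1+\ti)y-(3\theta_0+\theta_1+\ti)\bigr),\\
x\z'&=y\z\bigl(\z+\tfrac12(\theta_0-\theta_1+\ti)\bigr)-y^{-1}(\z+\theta_0)\bigl(\z+\tfrac12(\theta_0+\theta_1+\ti)\bigr),
\end{split}
\end{equation}
and this system is equivalent to \PV. We calculate the monodromy only at points where $y=1$, at which \eqref{1.1} reduces to a confluent Heun equation. Such reductions are familiar; see \cite{Ma} for (P$_{\mathrm{I}}$) and \cite{XXZ} for \PV. The two monodromy coordinates that we use play the role of Voros symbols, and the relations between their values in opposite sectors are of the type found in \cite{DDP}, \cite{IN}, \cite{Al}. We need no result of the exact WKB analysis, however. The Liouville--Green approximation along three explicit paths, combined with the Cauchy--Heine integral of the Ramis--Sibuya theory \cite{LR}, is sufficient. The asymptotic theorems of \cite{S}, \cite{S24} are not used, and the phase shift is derived anew (Remark \ref{rem2.3}).

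The main results are stated in Section \ref{sc2}, and basic facts are collected in Section \ref{sc3}. In Section \ref{sc4} we calculate the monodromy at a $1$-point, and in Section \ref{sc5} we extend this calculation to two large sectors. Section \ref{sc6} follows a solution from a $1$-point across a period parallelogram. The theorems are proved in Section \ref{sc7}. The final section contains the estimates for $A_\phi$ and the periods on which the uniformity in $\phi$ rests.

We use the following notation:

(1) $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$;

(2) $f\ll g$ means $f=O(|g|)$, and $f\asymp g$ means $f\ll g\ll f$; unless $\phi$ is said to be fixed, the implied constants are independent of $\phi$;

(3) statements of \cite{S} are numbered as in its latest arXiv version.

\section{Main results}\label{sc2}
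For $j\in\mathbb{Z}$ let $\Xi_j$ be the solution of \eqref{1.1} such that
\[
\Xi_j=(I+O(\xi^{-1}))\exp\bigl(\tfrac12(x\xi-\ti\log\xi)\sigma_3\bigr),\qquad |\arg(x\xi)-\pi/2-(j-2)\pi|<\pi,
\]
and write $\Xi_{j+1}=\Xi_jS_j$. The matrix $S_1$ is lower and $S_2$ upper unipotent. Let $l_0$ and $l_1$ be the loops that run straight from $\xi=1/2+100i$ towards $\xi=0$ and $\xi=1$, respectively, and turn anticlockwise around these points. We carry $\Xi_2$ to the base point through $|\xi|>1$. Continuation along $l_\nu$ changes $\Xi_2$ into $\Xi_2M^\nu$, $M^\nu=(m^\nu_{ij})$. Up to a simultaneous diagonal conjugation, $(M^0,M^1)$ is constant along a solution $y(x)$, which is said to be labelled with it. These are the data of \cite{AK}, \cite{S}. Put
\[
\n=e^{\pi i\ti}m^0_{21}m^1_{12},\qquad
\m=\begin{cases}e^{-\pi i\ti/2}/m^1_{11}&\text{if }0<\phi<\pi/2,\\ e^{\pi i\ti/2}m^0_{11}&\text{if }-\pi/2<\phi<0.\end{cases}
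\]
The hypothesis of \cite[Theorem 2.1]{S} says that $\m$ and $\n$ are finite and not zero.

For $a\in\mathbb{C}\setminus((-\infty,0]\cup[1,\infty))$ set
\[
p(a)=\int_0^{a^{1/2}}\sqrt{\frac{a-z^2}{1-z^2}}\,dz,\qquad q(a)=\frac i2\,p(1-a),
\]
where $p(a)>0$ for $0<a<1$. The modulus $A=A_\phi$ is the solution of the Boutroux equations $\re e^{i\phi}p(A)=\re e^{i\phi}q(A)=0$ \cite[Section 8]{S}. We write $p=p(A)$, $q=q(A)$ and
\[
\Oa=8p'(A)=4K,\qquad \Ob=-8q'(A)=2iK',
\]
where $K$, $K'$ are the complete elliptic integrals of modulus $A^{1/2}$. Legendre's relation reads
\begin{equation}\label{2.1}
p\,\Ob+q\,\Oa=\pi i.
\end{equation}
With $\vartheta(z)=\sum_{n\in\mathbb{Z}}\exp(\pi in^2\Ob/\Oa+2\pi inz)$ define
\begin{equation}\label{2.2}
\begin{split}
x_0&=\frac{-1}{\pi i}(\Ob\log\n+\Oa\log\m),\qquad
\psi_0(x)=A^{1/2}\sn\bigl((x-x_0)/2;A^{1/2}\bigr),\\
b_0(x)&=-\frac8{\Oa}\Bigl(\log\n+px+\frac{\vartheta'}{\vartheta}\Bigl(\frac{x-x_0}{2\Oa}\Bigr)\Bigr).
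\end{split}
\end{equation}
The functions $\psi_0$ and $b_0$ do not depend on the choice of the logarithms, and $b_0'=2(\psi_0^2-A)+4\psi_0'$ (cf.\ \cite[Section 7]{S}). Finally consider the quartic polynomials
\begin{align*}
\Pi_\pm(Y)={}&\bigl(1-2e^{\pm\pi i\ti/2}Y\cos\pi\theta_0+e^{\pm\pi i\ti}Y^2\bigr)\\
&\times\bigl(1-2e^{\mp\pi i\ti/2}Y\cos\pi\theta_1+e^{\mp\pi i\ti}Y^2\bigr).
\end{align*}
Define $s$ and $(\gamma_+,\gamma_-)\ne(0,0)$ by $\Pi_\pm(Y)=1-\gamma_\pm Y^s+O(Y^{s+1})$ as $Y\to0$. Then $s\in\{1,2,4\}$, and $s=1$ for generic $\theta$. We put
\[
R_\phi=\min\{|p|,\,s|q|\}.
\]

\subsection{Exact elliptic representation}
\begin{thm}\label{thm2.1}
For each $\phi$ with $0<|\phi|<\pi/2$ there exist polynomials $P_1,P_2,\dots$ in three variables, depending only on $A_\phi$ and $\theta$, with the following property. Given $\kappa_0>1$, let $y(x)$ be a solution with $\kappa_0^{-1}\le|\m|,|\n|\le\kappa_0$, and set
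\[
\psi_n(x)=P_n(\psi_0(x),\psi_0'(x),b_0(x))\qquad(n\ge1).
\]
There are numbers $T$ and $C$, depending only on $\kappa_0$ and $\theta$, such that the following holds at every point $x$ of the strip
\[
S(\phi,T,\kappa_0)=\{x\,|\,\,R_\phi\,\re(e^{-i\phi}x)>T,\ |\im(e^{-i\phi}x)|<\kappa_0\}
\]
at which $|\psi_0(x)|\le\kappa_0$.

$(1)$ The series $\mathcal{B}_x(\zeta)=\sum_{n\ge1}\psi_n(x)\zeta^{n-1}/\Gamma(n)$ converges for $|\zeta|<R_\phi$ and continues holomorphically to $|\im(e^{i\phi}\zeta)|<R_\phi$, and
\begin{equation}\label{2.3}
\frac{y(x)+1}{y(x)-1}=A_\phi^{1/2}\sn\bigl((x-x_0)/2;A_\phi^{1/2}\bigr)+\int_0^{e^{-i\phi}\infty}e^{-x\zeta}\mathcal{B}_x(\zeta)\,d\zeta,
\end{equation}
the integral being absolutely convergent.

$(2)$ For every $N\ge1$,
\begin{equation}\label{2.4}
\biggl|\frac{y(x)+1}{y(x)-1}-\sum_{n=0}^{N-1}\frac{\psi_n(x)}{x^n}\biggr|\le\frac{C\,\Gamma(N)}{(R_\phi|x|)^N}.
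\end{equation}

At the points of the strip with $|\psi_0(x)|\ge1/\kappa_0$ the same assertions hold for $(y-1)/(y+1)$ and the reciprocal of the formal series $\sum\psi_nx^{-n}$, whose coefficients are regular at the poles of $\psi_0$.
\end{thm}

\begin{rem}
Since $T$ and $C$ do not depend on $\phi$, one may take $\phi=\arg x$. By Lemma \ref{lem8.1} the theorem then applies to all large $x$ in the two quadrants whose distance from the axes exceeds a fixed multiple of $\log|x|$. The case $N=1$ gives the error $O(1/(R_\phi x))$ in the chordal metric. For $N=\lfloor R_\phi|x|\rfloor$ the right-hand side of \eqref{2.4} is $O((R_\phi|x|)^{-1/2}e^{-R_\phi|x|})$.
\end{rem}

\begin{rem}
The $\psi_n$ are determined by formal substitution into the equation (Proposition \ref{prop7.2}). For example, with $g_0=b_0-4\psi_0$ and $c_\theta=1-\theta_0-\theta_1$,
\begin{align*}
A(1-A)\psi_1={}&\tfrac12(g_0\psi_0+4c_\theta A)(1-\psi_0^2)\\
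&+\psi_0'\bigl(\tfrac18g_0^2+2\psi_0^2+2A(c_\theta^2+(\theta_0-\theta_1)^2+\ti^2)+\tfrac23(A-2)\bigr).
\end{align*}
This formula is not used below.
\end{rem}

\begin{rem}\label{rem2.3}
The phase shift printed in \cite[Theorem 2.1]{S} and \cite[Theorem 2.1]{S25} is our $x_0$ minus the half period $\Oa+\Ob$, which amounts to changing the signs of $\m$ and $\n$. These two signs are determined in the proof of Proposition \ref{prop4.1}, and we believe that the printed value has to be corrected accordingly.
\end{rem}

\begin{rem}
Repeated use of Lemma \ref{lem3.1} (1) carries the results to every quadrant of the universal covering. The monodromy data excluded by our hypothesis belong to truncated solutions; see \cite{S25}.
\end{rem}

\subsection{Late terms}
Put $\xi_1=-e^{-px}/\n$ and $\xi_2=e^{-qx}/\m$.

\begin{thm}\label{thm2.2}
Let $\phi$, $\m$, $\n$ be as in Theorem $\ref{thm2.1}$, and suppose that $|\im(e^{-i\phi}x)|<\kappa_0$ and $|\psi_0(x)|\le\kappa_0$. Then, for $n\ge2$,
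\begin{equation}\label{2.5}
\begin{split}
\psi_n(x)={}&\frac{\Gamma(n)\psi_0'(x)}{2\pi^2}\biggl(\Oa\frac{\xi_1^{-1}-(-1)^n\xi_1}{p^n}+\Ob\frac{\gamma_-\xi_2^{-s}-(-1)^n\gamma_+\xi_2^{s}}{(sq)^n}\biggr)\\
&+O(\Gamma(n-1)R_\phi^{-n}),
\end{split}
\end{equation}
where the implied constant depends only on $\kappa_0$ and $\theta$. In particular, if $\psi_0'(x)\ne0$ and $|p|\ne s|q|$, then
\[
\limsup_{n\to\infty}|\psi_n(x)|R_\phi^n/\Gamma(n)>0.
\]
In this case the series diverges, the radius of convergence of $\mathcal{B}_x$ is exactly $R_\phi$, and the factor $\Gamma(N)R_\phi^{-N}$ in \eqref{2.4} cannot be replaced with one of smaller order in $N$.
\end{thm}

\begin{rem}
The condition $|p|\ne s|q|$ excludes one value of $|\phi|$, since $p/q$ is monotone in $|\phi|$ \cite[Corollary 8.12]{S}. Near the axes one of the two terms of \eqref{2.5} dominates. As \eqref{2.5} is uniform, there is an $n$ such that $R_\phi^n|\psi_n|+R_\phi^{n+1}|\psi_{n+1}|\gg1$ for all such $\phi$, at the points considered where $|\psi_0'|\ge1/\kappa_0$. Thus the terms of the series are not small where $R_\phi|x|$ is bounded.
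\end{rem}

\section{Basic facts}\label{sc3}
\subsection{Monodromy data and symmetries}
The matrices $M^\nu\in SL_2(\mathbb{C})$ satisfy \cite[Section 2]{AK}
\begin{equation}\label{3.1}
M^1M^0=S_1^{-1}e^{-\pi i\ti\sigma_3}S_2^{-1},\qquad \mathrm{tr}\,M^\nu=2\cos\pi\theta_\nu.
\end{equation}
If $M^0,M^1\ne\pm I$, only one solution is labelled with $(M^0,M^1)$ (\cite[Section 2]{AK}, \cite[Proposition 3.1]{S}). Set
\[
X=-1/\n,\qquad Y=e^{\pi i\ti/2}m^1_{11}.
\]
Suppose that $X,Y\in\mathbb{C}\setminus\{0\}$, and normalise $m^1_{12}=1$. Then the $(1,1)$-entry of \eqref{3.1} gives $m^0_{11}$, and the traces and determinants give the other entries. Hence \emph{such a pair $(X,Y)$ determines the solution}.

\begin{lem}\label{lem3.1}
Let $y(x)$ be labelled with $(M^0,M^1)$, and put $\breve M^\nu=(\breve m^\nu_{ij})=S_2^{-1}M^\nu S_2$.

$(1)$ $1/y(e^{\pi i}x)$ solves \PV\ with $-\ti$ in place of $\ti$, and is labelled with $(\sigma_1\breve M^0\sigma_1,\sigma_1\breve M^1\sigma_1)$.

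$(2)$ $\overline{y(\bar x)}$ solves \PV\ with the parameters $\bar\theta$. Its entries $m^1_{11}$, $m^1_{12}$, $m^0_{21}$ are the complex conjugates of $e^{\pi i\ti}m^0_{11}$, $-m^1_{12}$, $-e^{2\pi i\ti}m^0_{21}$, respectively.
\end{lem}
\begin{proof}
Conjugation by $\sigma_1$ changes $(x,\ti,y,\z,\upsilon)$ in \eqref{1.1} into $(-x,-\ti,1/y,-\z-\theta_0,1/\upsilon)$, and $\sigma_1\Xi_3\sigma_1$ is the solution $\Xi_2$ of the new system. This gives (1).

For the complex conjugate system the role of $\Xi_2$ is played by $\overline{\Xi_1(\bar\xi)}$. The mirror images of $l_1$, $l_0$ are clockwise loops issuing from below. Move their base point to the top, on the right for $l_1$ and on the left for $l_0$, and use $\Xi_1(e^{-2\pi i}\xi)=\Xi_3(\xi)e^{\pi i\ti\sigma_3}$. The new monodromy matrices are then seen to be the complex conjugates of
\[
S_1(M^1)^{-1}S_1^{-1},\qquad e^{-\pi i\ti\sigma_3}(\breve M^0)^{-1}e^{\pi i\ti\sigma_3}.
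\]
Now (2) follows from \eqref{3.1}.
\end{proof}

We have $A_{-\phi}=\overline{A_\phi}$. By (2), complex conjugation interchanges the two quadrants and sends
\[
(\m,\n,p,q,\Oa,\Ob,\gamma_\pm)\quad\text{to the conjugates of}\quad(1/\m,\n,p,-q,\Oa,-\Ob,\gamma_\mp).
\]
This is compatible with \eqref{2.2} and \eqref{2.5}. From now on we therefore assume $0<\phi<\pi/2$, so that $Y=1/\m$, and write
\[
A=A_\phi,\qquad R=R_\phi,\qquad d=|A(1-A)|.
\]
By Lemma \ref{lem8.1}, $R\asymp d$. The letters $T$ and $c$ stand for sufficiently large and sufficiently small positive numbers independent of $\phi$.

\subsection{System equivalent to \PV}
Put $\Theta=\theta_0+\theta_1$, $c_\theta=1-\Theta$ and $L(\psi)=2(\theta_0-\theta_1)\ti\psi+(\theta_0-\theta_1)^2+\ti^2$, and define $H=H(x)$ by
\begin{equation}\label{3.2}
4(\psi')^2=Q:=(1-\psi^2)(H-\psi^2+4c_\theta\psi x^{-1})+4L(\psi)x^{-2}.
\end{equation}
Then $a=H+4\psi/x$ is the quantity $a_\phi$ of \cite[Section 7]{S}, and \PV\ becomes the polynomial system
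\begin{equation}\label{3.3}
\psi''=\tfrac18\,\partial Q/\partial\psi-\psi'/x,\qquad xH'=2(\psi^2-H)-4c_\theta\psi/x,
\end{equation}
which preserves \eqref{3.2}. Setting $1/x=0$ we get the \emph{limiting system}, in which $H$ is constant and $4(\psi')^2=(1-\psi^2)(H-\psi^2)$. Its solutions have only simple poles, with residues $\pm2$. For $H=A$ the solution with residue $2$ at the origin is
\[
\s(u)=1/\sn(u/2;A^{1/2}).
\]

By a \emph{$1$-point} we always mean a point $x_*$ at which $y=1$ and $\z$ is finite. There $\psi$ has the residue $2$. In terms of $r=2\psi'+\psi^2+2\Theta\psi/x$ the first equation of \eqref{1.2} reads $x(r-1)=8\z+4\theta_0+2\ti$. Eliminating $\psi'$ from \eqref{3.2} we get $a=2r-1-4\Theta^2x^{-2}+O(1/\psi)$. Thus $a$ is regular at a $1$-point, and there
\begin{equation}\label{3.4}
a=1+4(4\z+2\theta_0+\ti)x^{-1}-4\Theta^2x^{-2}.
\end{equation}
Each pair $(x_*,a_*)$ therefore determines a solution with a $1$-point at $x_*$ and $a(x_*)=a_*$. For this solution we write
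\[
Z(U;x_*,a_*)=\psi(x_*+U),\qquad |U|<|x_*|.
\]

We use three systems of coordinates: (I) $(\psi,\psi',H)$, where $\psi$ is finite; (II) $(y,\z/x)$, near the poles of residue $2$; and (III) the image of (II) under the symmetry $(\psi,c_\theta,\ti)\mapsto(-\psi,-c_\theta,-\ti)$ of \eqref{3.2}, \eqref{3.3}, near the poles of residue $-2$.

\begin{lem}\label{lem3.2}
Let $C_0>0$, and let $\tilde\psi$ be a solution of the limiting system with $|H|\le1$, such that either $|\tilde\psi(0)|\le C_0$ or $0$ is a pole of residue $2$. Suppose that the data of a solution $\psi$ at $x_*$, in \textup{(I)} or \textup{(II)} respectively, differ from those of $\tilde\psi$ at $0$ by at most $\eta$, and that $\eta+1/|x_*|$ is small enough. Then, for $|U|\le C_0$, the data of $\psi$ at $x_*+U$ differ from those of $\tilde\psi$ at $U$ by $O(\eta+1/|x_*|)$, in one of the three systems of coordinates. The constants depend only on $C_0$ and $\theta$. Moreover $Z$ is a holomorphic map of $(U,1/x_*,a_*)$ into $P^1(\mathbb{C})$ near $\{|U|\le C_0\}\times\{0\}\times\{A\}$, and $Z=\s(U)$ on this set.
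\end{lem}
\begin{proof}
By \eqref{3.3} and \eqref{1.2} the vector field is holomorphic in each system of coordinates and in $1/x$, including $1/x=0$, and so are the transition maps. Every solution of the limiting system, also for $H=0,1$, is regular in one of the three systems at each point. The initial data considered form a compact set. The lemma is thus the theorem on holomorphic dependence on initial data and parameters.
\end{proof}

\subsection{Linear equation at a $1$-point}
In \eqref{1.1} put $y=\upsilon=1$ and $\lambda=2\xi-1$, let $\z$ be given by \eqref{3.4}, and call the resulting coefficient matrix $\mathcal{C}(\lambda)$. Now $(1,-1)\mathcal{A}_\nu=\frac12\theta_\nu(1,-1)$ for $\nu=0,1$. For a vector solution ${}^t(v_1,v_2)$, the function $f=v_1-v_2$ therefore satisfies
\[
f'=wf+\frac x4(v_1+v_2),\qquad w=\frac{\theta_0}{2(\lambda+1)}+\frac{\theta_1}{2(\lambda-1)}.
\]
Since $\mathrm{tr}\,\mathcal{C}=0$, it follows that $f''=(w'-\det\mathcal{C})f$, that is,
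\begin{equation}\label{3.5}
f''=\Bigl(\frac{x^2}{16}\,\frac{\lambda^2-a}{\lambda^2-1}-\frac{x\ti\lambda}{4(\lambda^2-1)}+V\Bigr)f,\qquad V=w'+w^2-\frac{\Theta^2}{4(\lambda^2-1)}.
\end{equation}
Up to constant factors, the entries of $(1,-1)\Xi_2$ are the solutions
\begin{align*}
f_1&\sim e^{x\lambda/4}\lambda^{-\ti/2}\qquad(|\arg(x\lambda)-\pi|<3\pi/2),\\
f_0&\sim e^{-x\lambda/4}\lambda^{\ti/2}\qquad(|\arg(x\lambda)|<3\pi/2).
\end{align*}
So we may take $M^\nu$ to be the monodromy matrices of the row $(f_1,f_0)$. Denoting continuation by a superscript, we have
\begin{equation}\label{3.6}
m^1_{11}=\lim f_1^{\,l_1}/f_1,\qquad m^1_{12}=\lim f_0^{\,l_1}/f_1,\qquad m^0_{21}=\lim f_1^{\,l_0}/f_0.
\end{equation}
The first two limits are taken as $\lambda\to\infty$ with $|\arg(x\lambda)|<\pi/2$, and the third with $|\arg(x\lambda)-\pi|<\pi/2$. In this way $X$ and $Y$ become functions of $(x,a)$. They are the labels of the solution which has a $1$-point with these data.

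\section{Monodromy matrices}\label{sc4}
Put $\varepsilon=\pi/100$, and for $\im a>0$ let $\alpha_0=\arg a$ and $\alpha_1=-\arg(1-a)$. Let $D_\phi$ be the disc $|a-A|\le c_0d$ of Lemma \ref{lem8.1}. On it $\im a>0$, $\alpha_0+\alpha_1\le\pi/2+\varepsilon$, $|a|\asymp|A|$ and $|1-a|\asymp|1-A|$.

\begin{prop}\label{prop4.1}
If $a\in D_\phi$, $d|x|\ge T$ and
\begin{equation}\label{4.1}
-\pi+\alpha_1+4\varepsilon\le 2\arg x\le2\pi-\alpha_0-4\varepsilon,
\end{equation}
then
\begin{equation}\label{4.2}
X=e^{xp(a)}\Bigl(1+O\Bigl(\frac1{x(1-A)}\Bigr)\Bigr),\qquad Y=e^{xq(a)}\Bigl(1+O\Bigl(\frac1{xA}\Bigr)\Bigr).
\end{equation}
\end{prop}

\subsection{Paths}
Write $\Lambda=\lambda^2$ and $\chi=2\arg x$. Arguments of quotients are principal values.

\begin{lem}\label{lem4.2}
Under \eqref{4.1} there exist $\omega\in[-\pi+\varepsilon,\pi-\alpha_1-4\varepsilon]$ and $\omega'\in[-2\pi+\alpha_0+4\varepsilon,-\varepsilon]$ with the following properties.

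$(1)$ On the ray $\Lambda=1+ve^{i\omega}$, $v\ge0$, the angle $\delta=\arg((\Lambda-a)/\Lambda)$ satisfies $|\delta|\le\pi-\varepsilon$ and $|\chi+\omega+\delta|\le\pi-\varepsilon$. Moreover $|\Lambda|\asymp1+v$ and $|\Lambda-a|\asymp|1-a|+v$.

$(2)$ On the ray $\Lambda=ve^{i\omega'}$, $v\ge0$, the angle $\delta'=\arg((\Lambda-a)/(\Lambda-1))$ satisfies $|\delta'|\le\pi-\varepsilon$ and $|\chi+\omega'+\delta'|\le\pi-\varepsilon$. Moreover $|\Lambda-1|\asymp1+v$ and $|\Lambda-a|\asymp|a|+v$.
\end{lem}
\begin{proof}
Take $\omega=\max\{-\chi,-\pi+\varepsilon\}$. Both $\Lambda$ and $\Lambda-a$ are nonnegative combinations of $1$, $1-a$, $e^{i\omega}$, and these three vectors lie in an angle of opening at most $\pi-\varepsilon$. This gives $|\delta|\le\pi-\varepsilon$ and the estimates for the moduli, and it settles the case $\omega=-\chi$.

In the other case $0\le\chi+\omega\le\pi-\alpha_0-3\varepsilon$, and $-\pi\le\arg\Lambda\le0$. Since $\arg(\Lambda-a)$ lies between $\arg\Lambda$ and $\alpha_0-\pi$, we have $\delta\le\alpha_0$. Hence (1) holds again.

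The reflection $(\Lambda,a)\mapsto(1-\bar\Lambda,1-\bar a)$ interchanges $\alpha_0$ and $\alpha_1$. Together with $\chi\mapsto\pi-\chi$ and $\omega=-\pi-\omega'$ it reduces (2) to (1).
\end{proof}

Cut the $\lambda$-plane along the two arcs that lie over the segment $[a,1]$ of the $\Lambda$-plane. On the cut plane put
\[
\mu=\frac14\sqrt{\frac{\lambda^2-a}{\lambda^2-1}},\qquad \mu_1=-\frac{\ti\lambda}{8(\lambda^2-1)\mu},\qquad \rho=x\mu+\mu_1,
\]
with the principal branch of the root. We use three paths from infinity to infinity.

(a) $\Gamma$ is the line $\lambda=e^{i\omega'/2}v$, where $v$ runs from $-\infty$ to $+\infty$. It starts at $\arg\lambda=\omega'/2+\pi$ and passes between the cuts, leaving the one through $\lambda=1$ on its left.

(b) $\Gamma_1$ is given by $\eta:=\sqrt{\lambda^2-1}=e^{i\omega/2}(v+ic|1-a|^{1/2})$, where $v$ runs from $+\infty$ to $-\infty$ and $\lambda\sim\eta$ at the start. It begins and ends at $\arg\lambda=\omega/2$, and turns once anticlockwise around $\lambda=1$, crossing the cut. The function $\rho$ is continued analytically along it.

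(c) $\Gamma_0=e^{\pi i}\Gamma_1$.

When their ends are joined to the base point through $|\lambda|>1$, the paths $\Gamma$ and $\Gamma_1$ represent $l_1$, and $\Gamma_0$ represents $l_0$. Letting $v\to\infty$ in Lemma \ref{lem4.2}, we see that each path starts where $f_1$ (for $\Gamma$, $\Gamma_0$) or $f_0$ (for $\Gamma_1$) is recessive, and ends in a direction allowed in \eqref{3.6}.

On $\Gamma$ we have $|\arg(x\mu\,d\lambda)|\le(\pi-\varepsilon)/2$ by Lemma \ref{lem4.2} (2). On $\Gamma_1$ we have $4\mu\,d\lambda=((\Lambda-a)/\Lambda)^{1/2}d\eta$, and $\Lambda$ differs from $1+v^2e^{i\omega}$ by $O(c(v^2+|1-a|))$. For small $c$, Lemma \ref{lem4.2} (1) thus gives $|\arg(-x\mu\,d\lambda)|\le\pi/2-\varepsilon/4$. The same holds for $x\mu\,d\lambda$ on $\Gamma_0$.

Let $\Delta$ denote the distance from $\lambda$ to $\{\pm1,\pm a^{1/2}\}$. By the same lemma,
\begin{equation}\label{4.3}
\begin{aligned}
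&\Delta\asymp|\lambda|+|a|^{1/2},&&|\mu|\asymp\Delta/(1+|\lambda|)&&\text{on }\Gamma,\\
&\Delta\asymp|\eta|^2/(1+|\eta|),&&|\mu|\asymp1,\quad|\lambda|\asymp1+|\eta|&&\text{on }\Gamma_0,\Gamma_1,
\end{aligned}
\end{equation}
where $|\eta|^2\asymp v^2+|1-a|$. In particular $\Delta\gg d$.

\subsection{Proof of Proposition \ref{prop4.1}}
Equation \eqref{3.5} is $f''=(\rho^2+V-\mu_1^2)f$. We recall the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{O}. Suppose that $\re\int\pm\rho\,d\lambda$ increases from $-\infty$ along a path, and put
\[
\mathcal{V}=\int\bigl|\rho^{-1/2}(\rho^{-1/2})''-(V-\mu_1^2)/\rho\bigr|\,|d\lambda|.
\]
Then the solution asymptotic to $\rho^{-1/2}\exp(\pm\int\rho\,d\lambda)$ at the start is given by this expression on the whole path, with a relative error of at most $e^{\mathcal{V}}-1$.

Since $|\lambda/(\lambda^2-1)|$ and $|\lambda/(\lambda^2-a)|$ do not exceed $1/\Delta$, we have $|V|+|\mu_1|^2\ll\Delta^{-2}$ and $\mu_1/(x\mu)\ll1/(x\Delta)$. The last quantity is small on the paths, so the monotonicity condition holds. It is also small in the disc of radius $\Delta/2$ about a point of a path, and Cauchy's estimate gives $\rho^{1/2}(\rho^{-1/2})''\ll\Delta^{-2}$. Hence $\mathcal{V}\ll|x|^{-1}\int|\mu|^{-1}\Delta^{-2}|d\lambda|$, and \eqref{4.3} yields
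\[
\mathcal{V}\ll1/|xA|\quad\text{on }\Gamma,\qquad \mathcal{V}\ll1/|x(1-A)|\quad\text{on }\Gamma_0,\Gamma_1.
\]

Let $\Phi$ be the primitive of $\rho$ with $\Phi=x\lambda/4-(\ti/2)\log\lambda+o(1)$ at infinity. Then $f_1$ and $f_0$ are asymptotic to $(4\rho/x)^{-1/2}e^{\Phi}$ and $(4\rho/x)^{-1/2}e^{-\Phi}$, respectively. The function $\rho^{1/2}$ has the same value at both ends of $\Gamma$. Along $\Gamma_1$ the factor $\mu^{-1/2}=2\eta^{1/2}(\Lambda-a)^{-1/4}$ is multiplied by $i$, and $\Phi$ becomes $2\Phi(1)-\Phi$. The same happens along $\Gamma_0$, with $\Phi(-1)$. By \eqref{3.6}, up to factors $1+O(\mathcal{V})$,
\[
m^1_{11}=\exp\oint\rho\,d\lambda,\qquad m^1_{12}=ie^{-2\Phi(1)},\qquad m^0_{21}=ie^{2\Phi(-1)}.
\]
Here the contour surrounds the cut through $1$ anticlockwise, and $\Phi(1)-\Phi(-1)$ is the integral of $\rho$ along a path passing above both cuts. We have
\[
\oint\rho\,d\lambda=xq(a)-\frac{\pi i\ti}2,\qquad 2(\Phi(1)-\Phi(-1))=xp(a)+\pi i\ti.
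\]
For $0<a<1$ this is seen by pressing the contours onto the real axis. Indeed $\mu=\mp i|\mu|$ on the upper side of the cut through $\pm1$, and each of these two sides contributes $\pi i\ti/4$ to $\int\mu_1d\lambda$. The general case follows by analytic continuation in $a$. Thus $m^1_{11}$ and $m^0_{21}m^1_{12}$ are asymptotic to $e^{xq(a)-\pi i\ti/2}$ and $-e^{-xp(a)-\pi i\ti}$, respectively, and \eqref{4.2} follows. \qed

\section{Asymptotics of monodromy data}\label{sc5}
From now on $X(x,a)$ and $Y(x,a)$ are taken with $|\arg x-\phi|<\pi$. On the opposite cut plane we set
\[
X^*(x,a)=1/X(-x,a)\big|_{\ti\mapsto-\ti},\qquad Y^*(x,a)=1/Y(-x,a)\big|_{\ti\mapsto-\ti}.
\]
The next identities are a form of the nonlinear Stokes relations (cf.\ \cite{Kl}, \cite{PR}, \cite{S25}).

\begin{prop}\label{prop5.1}
We have
\begin{align}
X^*&=X\,\Pi_+(Y),&Y&=Y^*(1+X^*)&&\text{for }0<\arg x-\phi<\pi,\label{5.1}\\
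X^*&=X\,\Pi_-(1/Y^*),&Y&=Y^*(1+1/X)&&\text{for }-\pi<\arg x-\phi<0.\label{5.2}
\end{align}
\end{prop}
\begin{proof}
The substitution in Lemma \ref{lem3.1} (1) preserves \eqref{3.4}. So, in the first case,
\[
X^*=-e^{-\pi i\ti}\breve m^0_{12}\breve m^1_{21},\qquad 1/Y^*=e^{-\pi i\ti/2}\breve m^1_{22}.
\]
Clearly $\breve m^\nu_{21}=m^\nu_{21}$. From \eqref{3.1} we obtain
\[
\breve m^0_{22}=(M^0S_2)_{22}=e^{\pi i\ti}m^1_{11},\qquad \breve m^1_{21}\breve m^0_{12}+\breve m^1_{22}\breve m^0_{22}=e^{\pi i\ti}.
\]
These relations give $Y/Y^*=1+X^*$. Moreover
\begin{align*}
X^*/X&=(\breve m^0_{12}\breve m^0_{21})(m^1_{12}m^1_{21})\\
&=\bigl(1-2\breve m^0_{22}\cos\pi\theta_0+(\breve m^0_{22})^2\bigr)\bigl(1-2m^1_{11}\cos\pi\theta_1+(m^1_{11})^2\bigr)=\Pi_+(Y).
\end{align*}
Relation \eqref{5.2} is \eqref{5.1} at the point $-x$ with the parameter $-\ti$.
\end{proof}

\begin{prop}\label{prop5.2}
Estimates \eqref{4.2} hold for $a\in D_\phi$, $d|x|\ge T$ and $|\arg x-\phi|\le7\pi/8$. In the opposite sector they hold for $X^*$ and $Y^*$.
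\end{prop}
\begin{proof}
Condition \eqref{4.1} defines an interval of values of $\arg x$ which is longer than $\pi$ and contains $[-\pi/8,5\pi/8]$. Suppose that $\arg x$ lies above this interval. Then $\pi/8<\arg x-\phi\le7\pi/8$, and $\arg x-\pi$ belongs to the interval. So $X^*$ and $Y^*$ satisfy \eqref{4.2}. By Lemma \ref{lem8.1} (2), $X^*\ll e^{-c|xA|}$ and $Y^*\ll e^{-c|x(1-A)|}$. Now \eqref{5.1} gives \eqref{4.2}, first for $Y$ and then for $X$. Below the interval, $1/X^*$ and $1/Y^*$ are small and we use \eqref{5.2} in the same way. The last assertion follows by replacing $(x,\ti)$ with $(-x,-\ti)$.
\end{proof}

Let $F=(\log X,\log Y)$ and $F^*=(\log X^*,\log Y^*)$, with the branches close to $x(p(a),q(a))$. These functions are holomorphic in $(x,a)$ in the respective sectors. In the two overlaps $\pi/8\le\pm(\arg x-\phi)\le7\pi/8$ the quantities $X^{\pm1}$ and $Y^{\pm1}$ are $O(e^{-cd|x|})$. There Proposition \ref{prop5.1} gives
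\begin{equation}\label{5.3}
F^*-F=-\Bigl(Y^{\pm s}\bigl(\gamma_\pm+O(e^{-cd|x|})\bigr),\ X^{\pm1}\bigl(1+O(e^{-cd|x|})\bigr)\Bigr).
\end{equation}

\section{Solutions in a period parallelogram}\label{sc6}
Let $\mathcal{P}=\{v\Oa+v'\Ob\,|\,-1\le v,v'\le1\}$. The diameter of $\mathcal{P}$ is of order $\log(2/d)$, so Lemma \ref{lem3.2} alone does not give a uniform estimate on it.

\begin{prop}\label{prop6.1}
Suppose that $B\ll1$, $\mathrm{dist}(U,\mathcal{P})\ll1$ and $d|x_*|\ge T$. Then the chordal distance between $Z(U;x_*,A+B/x_*)$ and $\s(U)$ is $O(1/(d|x_*|))$.
\end{prop}
\begin{proof}
Let $\varrho(h)$ be the distance from $h$ to the nearest pole of $\s$, and let $\mathcal{Q}=\frac12\Oa\mathbb{Z}+\Ob\mathbb{Z}$. Choose a path from a point $h_0$ with $|h_0|=c$ to a point $h_1$ at a bounded distance from $U$. It runs along the longer of the two periods, with at most one small detour, so as to keep the distance $c$ from $\mathcal{Q}$. On this path Lemma \ref{lem8.2} gives
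\[
\s\ll1,\qquad |A-\s^2|\asymp e^{-\varrho},\qquad |1-\s^2|\gg e^{-\varrho}\gg d.
\]
The length of the path is $O(\log(2/d))$, and each of the sets $j\le\varrho\le j+1$ contains only a bounded length of it. Hence
\begin{equation}\label{6.1}
\int e^{-\varrho}|dh|\ll1,\qquad\int e^{\varrho}|dh|\ll d^{-1},\qquad\int e^{2\varrho}|dh|\ll d^{-2}.
\end{equation}

Put $\psi(x)=\s(h)$ and $g=x(H-A)$. Equations \eqref{3.2}, \eqref{3.3} become
\begin{equation}\label{6.2}
\begin{split}
\Bigl(\frac{dh}{dx}\Bigr)^2&=1+\frac{g+4c_\theta\s}{x(A-\s^2)}+\frac{4L(\s)}{x^2(1-\s^2)(A-\s^2)},\\
\frac{dg}{dx}&=2(\s^2-A)-\frac{g+4c_\theta\s}x .
\end{split}
\end{equation}
We regard $x$ and $g$ as functions of $h$ along the path. By Lemma \ref{lem3.2}, at $h_0$ we have $x=x_*+h_0+O(1/x_*)$ and $g\ll1$, and $dh/dx$ is close to $1$. Let $C_1$ be a large constant, and choose $T$ large in terms of $C_1$. As long as $|g|\le C_1$ and $|x-x_*|\le|x_*|/2$,
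\[
\frac{dx}{dh}-1\ll\frac{C_1e^\varrho}{|x_*|}+\frac{e^{2\varrho}}{|x_*|^2},\qquad \frac{dg}{dh}\ll e^{-\varrho}+\frac{C_1}{|x_*|}.
\]
By \eqref{6.1} neither of the two bounds is ever attained, and $x=x_*+h+O(1/(d|x_*|))$ on the whole path. At $h_1$ the data $(\psi,\psi',H)$ differ from $(\s(h_1),\s'(h_1),A)$ by $O(1/(d|x_*|))$. It remains to apply Lemma \ref{lem3.2} at this point, and to note that $|\s'|\le(1+|\s|^2)/2$ because $|A|<1$.
\end{proof}

\section{Proofs of Theorems \ref{thm2.1} and \ref{thm2.2}}\label{sc7}
\subsection{Parameters}
Consider the linear map
\[
\nu(u,\beta)=(\nu_1,\nu_2)=\bigl(\Oa\beta/8-pu,\ -\Ob\beta/8-qu\bigr).
\]
By \eqref{2.1} its inverse is
\begin{equation}\label{7.1}
u=\frac{-1}{\pi i}(\Ob\nu_1+\Oa\nu_2),\qquad\beta=\frac8{\pi i}(q\nu_1-p\nu_2).
\end{equation}
The translations of $\nu$ by $2\pi i\mathbb{Z}^2$ correspond to the group generated by
\begin{equation}\label{7.2}
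(u,\beta)\mapsto(u+2\Oa,\beta+16p),\qquad(u,\beta)\mapsto(u+2\Ob,\beta-16q).
\end{equation}

Given the solution and the point $x$, put $u=x-x_0-\Ob$ and $\beta=b_0(x_0+\Ob)$. Since $\vartheta'/\vartheta=-\pi i$ at $\Ob/(2\Oa)$, formulas \eqref{2.2} give
\begin{equation}\label{7.3}
x(p,q)+\nu(u,\beta)=(\pi i-\log\n,\,-\log\m),
\end{equation}
so that $e^{\nu_j}=\xi_j$. They also give
\begin{equation}\label{7.4}
\psi_0=\s(u),\qquad b_0=\beta-\frac8{\Oa}\Bigl(pu+\pi i+\frac{\vartheta'}\vartheta\Bigl(\frac{u+\Ob}{2\Oa}\Bigr)\Bigr).
\end{equation}
As functions of $(u,\beta)$, both are invariant under \eqref{7.2}. We choose the logarithms in such a way that $u=v\Oa+v'\Ob\in\mathcal{P}$.

If $|\im(e^{-i\phi}x)|<\kappa_0$, then $\re\nu_1$ and $\re\nu_2$ are bounded, by \eqref{7.3} and the Boutroux equations. We claim that $\beta$ is bounded too. With $\tau=\Ob/\Oa$, \eqref{7.1} says that $\nu_2+\pi iv=-\tau(\nu_1+\pi iv')$. Since $\im\tau\asymp|\tau|$, it follows that $\nu_1\ll1+1/|\tau|$ and $\nu_2\ll1+|\tau|$. By Lemma \ref{lem8.1}, $q\nu_1$ and $p\nu_2$ are bounded, and hence so is $\beta$.

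\subsection{Two sectorial functions}
We now freeze $(u,\beta)$ and let the large variable move; we call it $t$. Let $\mathrm{dist}(u,\mathcal{P})\le1$, $\beta\ll1$, $d|t|\ge T$ and $|\arg t-\phi|\le3\pi/4$. We seek a $1$-point $x_*=t-U$ with $a_*=A+B/x_*$ such that
\begin{equation}\label{7.5}
F(x_*,a_*)=t(p,q)+\nu(u,\beta).
\end{equation}
Let $(U,B)$ range over the bidisc of radius $1$ about $(u,\beta)$. Then $U\ll\log(2/d)$ is small compared with $t$, and $a_*\in D_\phi$. By Proposition \ref{prop5.2} and the bounds for $p''$, $q''$ in Lemma \ref{lem8.1},
\[
F(x_*,a_*)=t(p,q)+\nu(U,B)+\Bigl(O\Bigl(\frac1{t(1-A)}\Bigr),\,O\Bigl(\frac1{tA}\Bigr)\Bigr).
\]
We have $\Ob\ll1/|A|$ and $\Oa\ll1/|1-A|$. By \eqref{7.1}, equation \eqref{7.5} therefore takes the form
\[
(U,B)=(u,\beta)+O(1/(d|t|)),
\]
with a remainder holomorphic on the bidisc. By Cauchy's estimate this is a contraction on the bidisc of radius $1/2$. So \eqref{7.5} has a unique solution $(U,B)$ in the unit bidisc, and it is holomorphic in $(u,\beta,t)$. Put
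\[
\Psi(u,\beta,t)=Z(U;x_*,a_*).
\]
Using $F^*$ in place of $F$, we define $\Psi^*(u,\beta,t)$ in the opposite sector. By Proposition \ref{prop6.1},
\begin{equation}\label{7.6}
\Psi\text{ and }\Psi^*\text{ lie within the chordal distance }O(1/(d|t|))\text{ of }\s(u).
\end{equation}

By construction, $\Psi(u,\beta,t)$ is the value at $t$ of the solution whose labels $(X,Y)$ are the exponentials of the right-hand side of \eqref{7.5}. These labels determine the solution. Hence, for $(u,\beta)$ as in \eqref{7.3},
\begin{equation}\label{7.7}
\psi(x)=\Psi(u,\beta,x).
\end{equation}

Next we compare $\Psi$ with $\Psi^*$ on the rays $L_\pm=\pm ie^{i\phi}[T_1,\infty)$, where $T_1=T/d$. Let $(u,\beta)$ be as in \eqref{7.3}, with $|\s(u)|\le\kappa_0$. At the solution of \eqref{7.5} we have $X=\xi_1e^{tp}$ and $Y=\xi_2e^{tq}$. Since $\arg p=\arg q=\pi/2-\phi$, on $L_\pm$ this gives $|X^{\pm1}|\asymp e^{-|pt|}$ and $|Y^{\pm1}|\asymp e^{-|qt|}$. Moreover
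\begin{equation}\label{7.8}
|\Oa X^{\pm1}|+|\Ob Y^{\pm s}|\ll e^{-R|t|}.
\end{equation}
Indeed, $\Ob$ is large only when $A$ is near $0$, and then $s|q|-R\gg1$ while $\Ob\ll1/d\ll|t|$. The term with $\Oa$ is treated in the same way.

Define $(\delta u,\delta\beta)$ by $\nu(\delta u,\delta\beta)=(F^*-F)(x_*,a_*)$. By \eqref{5.3}, \eqref{7.1} and \eqref{7.8},
\[
\delta u=\frac1{\pi i}(\Oa X^{\pm1}+\gamma_\pm\Ob Y^{\pm s})+O\Bigl(\frac{e^{-R|t|}}{R|t|}\Bigr),\qquad |\delta u|+|\delta\beta|\ll e^{-R|t|}.
\]
The same $1$-point solves \eqref{7.5} for $F^*$ with the parameters $(u+\delta u,\beta+\delta\beta)$. Thus
\[
\Psi(u,\beta,t)=\Psi^*(u+\delta u,\beta+\delta\beta,t).
\]
By \eqref{7.6}, $\Psi^*-\s$ is holomorphic and $O(1/(R|t|))$ on a bidisc of fixed radius about $(u,\beta)$. Taylor's formula now yields, on $L_\pm$,
\begin{equation}\label{7.9}
\Psi-\Psi^*=\frac{\s'(u)}{\pi i}\bigl(\Oa\xi_1^{\pm1}e^{\pm tp}+\gamma_\pm\Ob\xi_2^{\pm s}e^{\pm stq}\bigr)+O\Bigl(\frac{e^{-R|t|}}{R|t|}\Bigr).
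\end{equation}
In particular $\Psi-\Psi^*\ll e^{-R|t|}$. If $|\s(u)|\ge1/\kappa_0$, the same holds for $1/\Psi$, $1/\Psi^*$ and $1/\s$.

\subsection{Summation}
The following is the Cauchy--Heine argument (cf.\ \cite{LR}), with the constants made uniform.

\begin{lem}\label{lem7.1}
Let $G$ and $G^*$ be holomorphic on the parts of $|t|\ge T_1$ where $\re(e^{-i\phi}t)\ge0$ and $\le0$, respectively, and let them tend to $0$ as $t\to\infty$. Suppose that $|G|,|G^*|\le C_0$, that $|G-G^*|\le C_0e^{-R|t|}$ on $L_\pm$, and that $RT_1\le C_0$. Let $d\mathfrak{M}$ be the measure equal to $\pm(G-G^*)dt/(2\pi i)$ on $L_\pm$, oriented outwards, and to $G\,dt/(2\pi i)$, $G^*dt/(2\pi i)$ on the respective halves of $|t|=T_1$, oriented anticlockwise. Put $G_n=\int t^{n-1}d\mathfrak{M}$.

Then $\mathcal{B}(\zeta)=\sum_{n\ge1}G_n\zeta^{n-1}/\Gamma(n)$ converges for $|\zeta|<R$ and continues to $|\im(e^{i\phi}\zeta)|<R$. For $|x|\ge2T_1$, $|\arg x-\phi|\le\pi/4$ and $N\ge1$,
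\[
G(x)=\int_0^{e^{-i\phi}\infty}e^{-x\zeta}\mathcal{B}(\zeta)d\zeta,\qquad\Bigl|G(x)-\sum_{n=1}^{N-1}\frac{G_n}{x^n}\Bigr|\le\frac{C\,\Gamma(N)}{(R|x|)^N},
\]
where $C$ depends only on $C_0$.
\end{lem}
\begin{proof}
Adding Cauchy's integrals over the boundaries of the two regions, we get $G(x)=\int(x-t)^{-1}d\mathfrak{M}$. The function $\int e^{t\zeta}d\mathfrak{M}$ is holomorphic in the strip, and $\mathcal{B}$ is its Taylor series. On the ray of integration it is $O(e^{T_1|\zeta|})$, and Fubini's theorem gives the first formula.

The remainder equals $x^{1-N}\int t^{N-1}(x-t)^{-1}d\mathfrak{M}$, and $|x-t|\ge|x|/2$ on the support of $\mathfrak{M}$. Finally
\[
\int|t|^{N-1}|d\mathfrak{M}|\le C_0T_1^N+C_0\Gamma(N)R^{-N},\qquad T_1^N\le C_0^NR^{-N}\ll\Gamma(N)R^{-N}. \qedhere
\]
\end{proof}

By \eqref{7.6} and \eqref{7.9} the lemma applies to $G=\Psi-\s(u)$ and $G^*=\Psi^*-\s(u)$, with $C_0$ depending only on $\kappa_0$ and $\theta$. Denote the coefficients by $\Psi_n(u,\beta)$. In view of \eqref{7.7} we obtain \eqref{2.3} and \eqref{2.4}, for a larger $T$, with $\psi_n(x)=\Psi_n(u,\beta)$.

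Applying the lemma to $1/\Psi-1/\s$, we obtain the assertion on $(y-1)/(y+1)$. Its coefficients are holomorphic in $(u,\beta)$ where $\s(u)\ne0$. By the uniqueness of asymptotic expansions they are those of the reciprocal series.

\subsection{Coefficients}
To complete the proof of Theorem \ref{thm2.1} we must show that $\Psi_n$ is a polynomial in $\psi_0$, $\psi_0'$, $b_0$. Here $\phi$ is fixed. With Lemma \ref{lem3.2} in place of Proposition \ref{prop6.1}, the function $\Psi$ is defined for $(u,\beta)$ in any compact subset of $\mathbb{C}^2$ and large $t$. It is invariant under \eqref{7.2}, because $(X,Y)$ determines the solution.

By \eqref{5.3}, Lemma \ref{lem7.1} with a smaller $R$ applies to $F-x(p(a),q(a))$ and $F^*-x(p(a),q(a))$, uniformly for $a\in D_\phi$. Hence
\[
F(x,a)\sim x(p(a),q(a))+\sum_{n\ge1}F_n(a)x^{-n}
\]
with holomorphic $F_n$. Inserting this into \eqref{7.5} and expanding in $1/t$, we get $(U,B)\sim(u,\beta)+\sum_{n\ge1}t^{-n}W_n(U,B)$ with polynomials $W_n$. By iteration, $U$ and $B$ have expansions whose coefficients are polynomials in $(u,\beta)$.

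Substitute these into the Taylor series of $Z$ at $(U,1/x_*,a_*)=(u,0,A)$. By Lemma \ref{lem3.2} the Taylor coefficients are meromorphic in $u$, with poles only at those of $\s$. Therefore $\Psi_n$ is a polynomial in $\beta$ whose coefficients are functions of this kind. By \eqref{7.4} we may write $\Psi_n=\sum_jk_j(u)b_0^j$, with $k_j$ of the same kind. Since $\Psi_n$ and $b_0$ are invariant under \eqref{7.2}, each $k_j$ has the periods $2\Oa$ and $2\Ob$. It is then a regular function on the smooth affine curve $4(\s')^2=(1-\s^2)(A-\s^2)$, that is, a polynomial in $\s$ and $\s'$. This proves Theorem \ref{thm2.1}. \qed

The series can also be characterised without reference to the monodromy. Let $\mathcal{R}$ be the ring of polynomials in $b_0$ whose coefficients are elliptic functions of $u$ with the periods $2\Oa$, $2\Ob$. On $\mathcal{R}[[x^{-1}]]$ differentiation in $x$ is understood as $D=\partial_u+\partial_x$.

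\begin{prop}\label{prop7.2}
The series $\sum\psi_nx^{-n}$ is the only formal solution of \eqref{3.2}, \eqref{3.3} in $\mathcal{R}[[x^{-1}]]$ that has the leading term $\psi_0$ and satisfies $b:=x(a-A)=b_0+O(x^{-1})$.
\end{prop}
\begin{proof}
For fixed $x-u$ and $\beta$, the function $\Psi(u,\beta,x)$ is a solution, so its expansion is a formal solution. It satisfies $b(x_*)=B=\beta+O(1/x)$ and $b'=2r-a-A$, whence $b=b_0+O(1/x)$.

The pair $(\psi,b)$ obeys a first-order system, and the Jacobian $\psi_0'$ of $(u,\beta)\mapsto(\psi_0,b_0)$ is invertible in $\mathcal{R}$. Any other such formal solution therefore arises from ours by adding to $u$ and $\beta$ elements of $x^{-1}\mathcal{R}[[x^{-1}]]$ annihilated by $D$. Let $k_jx^{-j}+k_{j+1}x^{-j-1}+\cdots$, $j\ge1$, be such an element. Then $\partial_uk_j=0$, so $k_j$ is a polynomial in $\beta$ invariant under \eqref{7.2}, hence a constant. Next, $k_{j+1}=jk_ju+f(\beta)$ with a polynomial $f$. Invariance forces $f$ to be linear, with $8pf'=-jk_j\Oa$ and $8qf'=jk_j\Ob$. By \eqref{2.1}, $k_j=0$.
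\end{proof}

\subsection{Proof of Theorem \ref{thm2.2}}
Insert \eqref{7.9} into $\psi_n=\int t^{n-1}d\mathfrak{M}$. The error term of \eqref{7.9} contributes $O(\Gamma(n-1)R^{-n})$. The circle contributes $O(T_1^n)$, which is absorbed in this bound. Extending the integrals of the main terms to $t=0$ costs
\[
O\bigl(T_1^{n-1}(|\Oa/p|+|\Ob/q|)\bigr)=O(T_1^n).
\]
The integral of $t^{n-1}e^{\pm tp}$ over the full ray containing $L_\pm$ is $\Gamma(n)(\mp p)^{-n}$, and similarly with $sq$ in place of $p$. This gives \eqref{2.5}.

Neither $\xi_1^{-1}\mp\xi_1$ nor $\gamma_-\xi_2^{-s}\mp\gamma_+\xi_2^s$ can vanish for both signs, and the statement on the upper limit follows. Finally, $\psi_Nx^{-N}$ is the difference of two consecutive remainders, and the next point of the ray at which a given $(u,\beta)$ is compared plays no role in this identity. If \eqref{2.4} held with $o(\Gamma(N)R^{-N})$ in place of $\Gamma(N)R^{-N}$, uniformly in the strip and in $(\m,\n)$, then it would hold for $\Psi(u,\beta,t)$ with $(u,\beta)$ fixed and $t\to e^{i\phi}\infty$, because the labels of this solution have constant moduli. Multiplying by $|t|^N$ and passing to the limit would give $\psi_N=o(\Gamma(N)R^{-N})$, a contradiction. \qed

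\section{Modulus $A_\phi$ and the periods}\label{sc8}
We take from \cite[Proposition 8.17]{S} that $A=A_\phi$ satisfies $0<\re A<1$ and $\im A>0$ for $0<\phi<\pi/2$, and that it moves continuously from $0$ to $1$. We also use the classical formulas \cite[Chapter 22]{WW}
\begin{equation}\label{8.1}
\begin{aligned}
\Oa&=2\pi+O(A),&\Ob&=i\log(16/A)+o(1)&&(A\to0),\\
\Ob&=\pi i+O(1-A),&\Oa&=2\log(16/(1-A))+o(1)&&(A\to1).
\end{aligned}
\end{equation}
They show that $|\Oa|\asymp\log(2/|1-A|)$, $|\Ob|\asymp\log(2/|A|)$ and $\im(\Ob/\Oa)\asymp|\Ob/\Oa|$.

\begin{lem}\label{lem8.1}
$(1)$ We have $\arg p=\arg q=\pi/2-\phi$, $|A|<1$, $|1-A|<1$ and $\im A\ge\sqrt3\,d/2$. Moreover $|p|\asymp|A|$, $|q|\asymp|1-A|$ and $R_\phi\asymp d$.

$(2)$ There is $c_0>0$ such that, on $D_\phi=\{|a-A|\le c_0d\}$,
\begin{gather*}
\im a>0,\qquad \alpha_0+\alpha_1\le\pi/2+\varepsilon,\qquad |p(a)/p-1|\le\varepsilon,\qquad |q(a)/q-1|\le\varepsilon,\\
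p''(a)\ll1/|1-A|,\qquad q''(a)\ll1/|A|.
\end{gather*}

$(3)$ With $\phi_*=\min\{\phi,\pi/2-\phi\}$ we have $d\asymp\phi_*/\log(2/\phi_*)$.
\end{lem}
\begin{proof}
From
\[
p(a)=\frac a2\int_0^1\sqrt{\frac{1-v}{v(1-va)}}\,dv,\qquad q(a)=\frac i2p(1-a)
\]
we read off, at $a=A$,
\[
\alpha_0<\arg p<\alpha_0+\alpha_1/2,\qquad \pi/2-\alpha_1-\alpha_0/2<\arg q<\pi/2-\alpha_1.
\]
Since $0<\alpha_0,\alpha_1,\phi<\pi/2$, the Boutroux equations force $\arg p=\arg q=\pi/2-\phi$. Comparing the two intervals, we get $\pi/3<\alpha_0+\alpha_1<\pi/2$. Thus the triangle with vertices $0$, $1$, $A$ is obtuse at $A$, and $\im A=d\sin(\alpha_0+\alpha_1)$. The integrand above has an argument in $[0,\pi/4]$ and satisfies $1-v\le|1-vA|\le1$ in its denominator. This gives $|p|\asymp|A|$, and likewise $|q|\asymp|1-A|$. So (1) is proved.

Statement (2) follows from (1), from $d\le\min\{|A|,|1-A|\}$, and from the standard bounds $K\ll\log(2/|1-a|)$ and $dK/da\ll1/|1-a|$, together with the corresponding ones for $K'$.

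As $A\to0$ we have $q=\frac i2(1+\frac14A\log A+O(A))$. Hence
\[
\phi=\pi/2-\arg q=\tfrac14\im A\,\log(1/|A|)+O(A)\asymp d\log(1/d).
\]
The case $A\to1$ is the same, with $p$ in place of $q$. This gives (3).
\end{proof}

\begin{lem}\label{lem8.2}
Let $\varrho(h)$ be the distance from $h$ to the nearest pole of $\s$. If $h$ keeps a fixed positive distance from $\frac12\Oa\mathbb{Z}+\Ob\mathbb{Z}$, then
\[
\s(h)\ll1,\qquad |A-\s(h)^2|\asymp e^{-\varrho(h)},\qquad |1-\s(h)^2|\gg e^{-\varrho(h)}\gg d.
\]
\end{lem}
\begin{proof}
The poles of $\s$ form the lattice $\Oa\mathbb{Z}+2\Ob\mathbb{Z}$, which is the period lattice of $\s^2$. So $e^{-\varrho}\gg d$ by \eqref{8.1}. We have $\s^2-A=\dn^2/\sn^2$ and $\s^2-1=\cn^2/\sn^2$, with the argument $h/2$. The remaining estimates are clear when $A$ stays away from $0$ and $1$.

For $A$ near $0$ we may assume $|\im h|\le\im\Ob$ and $\re h\ll1$, so that $\varrho=|\im h|+O(1)$. The product formulas \cite[Chapter 22]{WW}, whose nome is asymptotic to $A/16$, give $|\sn|\asymp|\cn|\asymp e^{|\im h|/2}$ and $|\dn|\asymp1$. Hence $|A-\s^2|\asymp e^{-\varrho}$ and $|1-\s^2|\asymp1$.

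For $A$ near $1$ we may assume $|\re h|\le\re\Oa/2$ and $\im h\ll1$. Jacobi's imaginary transformation turns $\cn/\sn$ and $\dn/\sn$ into $i/\sn$ and $i\,\dn/\sn$, with the argument $ih/2$ and the small modulus $(1-A)^{1/2}$. By the previous case, both $|1-\s^2|$ and $|A-\s^2|$ are of order $e^{-|\re h|}\asymp e^{-\varrho}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} D.~G.~L.~Allegretti, Voros symbols as cluster coordinates, J. Topol. 12 (2019); arXiv:1802.05479.
\bibitem{AK} F.~V.~Andreev and A.~V.~Kitaev, Connection formulae for asymptotics of the fifth Painlev\'e transcendent on the real axis, Nonlinearity 13 (2000), 1801--1840.
\bibitem{AK2} F.~V.~Andreev and A.~V.~Kitaev, Connection formulae for asymptotics of the fifth Painlev\'e transcendent on the imaginary axis: I, Stud. Appl. Math. 145 (2020).
\bibitem{B} P.~Boutroux, Recherches sur les transcendantes de M.~Painlev\'e et l'\'etude asymptotique des \'equations diff\'erentielles du second ordre, Ann. Sci. \'Ecole Norm. Sup. 30 (1913), 255--375.
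\bibitem{Costin} R.~D.~Costin, Truncated solutions of Painlev\'e equation P$_{\mathrm{V}}$, SIGMA 14 (2018); arXiv:1804.11273.
\bibitem{DDP} E.~Delabaere, H.~Dillinger and F.~Pham, R\'esurgence de Voros et p\'eriodes des courbes hyperelliptiques, Ann. Inst. Fourier 43 (1993), 163--199.
\bibitem{FIKN} A.~S.~Fokas, A.~R.~Its, A.~A.~Kapaev and V.~Yu.~Novokshenov, Painlev\'e Transcendents: The Riemann--Hilbert Approach, Amer. Math. Soc., 2006.
\bibitem{I} K.~Iwaki, 2-parameter $\tau$-function for the first Painlev\'e equation: topological recursion and direct monodromy problem via exact WKB analysis, Comm. Math. Phys. 377 (2020); arXiv:1902.06439.
\bibitem{I25} K.~Iwaki, Les Houches lectures on exact WKB analysis and Painlev\'e equations, arXiv:2512.17599.
\bibitem{IM} K.~Iwaki and M.~Mari\~no, Resurgent structure of the topological string and the first Painlev\'e equation, arXiv:2307.02080.
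\bibitem{IN} K.~Iwaki and T.~Nakanishi, Exact WKB analysis and cluster algebras II: simple poles, orbifold points, and generalized cluster algebras, arXiv:1409.4641.
\bibitem{JM} M.~Jimbo and T.~Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, Physica D 2 (1981), 407--448.
\bibitem{K} A.~V.~Kitaev, Elliptic asymptotics of the first and the second Painlev\'e transcendents, Russian Math. Surveys 49 (1994), 81--150.
\bibitem{Kl} M.~Klime\v{s}, The wild monodromy of the fifth Painlev\'e equation and its action on wild character variety: an approach of confluence, arXiv:1609.05185.
\bibitem{LNR} O.~Lisovyy, H.~Nagoya and J.~Roussillon, Irregular conformal blocks and connection formulae for Painlev\'e V functions, J. Math. Phys. 59 (2018); arXiv:1806.08344.
\bibitem{LR} M.~Loday-Richaud, Divergent Series, Summability and Resurgence II, Lecture Notes in Math. 2154, Springer, 2016.
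\bibitem{Ma} D.~Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach, J. Phys. A 43 (2010), 095201.
\bibitem{NN} H.~Nagoya and H.~Nakagawa, Degeneration limits of Virasoro vertex operators and Painlev\'e tau functions, arXiv:2601.11111.
\bibitem{O} F.~W.~J.~Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem{PR} E.~Paul and J.-P.~Ramis, Dynamics of the fifth Painlev\'e foliation, arXiv:2301.08597.
\bibitem{S18} S.~Shimomura, Three-parameter solutions of the PV Schlesinger-type equation near the point at infinity and the monodromy data, SIGMA 14 (2018); arXiv:1804.10369.
\bibitem{S} S.~Shimomura, Elliptic asymptotic representation of the fifth Painlev\'e transcendents, Kyushu J. Math. 76 (2022), and Corrigendum; corrected version, arXiv:2012.07321.
\bibitem{S24} S.~Shimomura, Two error bounds of the elliptic asymptotics for the fifth Painlev\'e transcendents, Kyushu J. Math. 78 (2024); arXiv:2307.01424.
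\bibitem{S25} S.~Shimomura, Full characterisation of Painlev\'e V asymptotics and nonlinear monodromy-Stokes structure, arXiv:2509.01385.
\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, A Course of Modern Analysis, 4th ed., Cambridge Univ. Press, 1927.
\bibitem{XXZ} J.~Xia, S.-X.~Xu and Y.-Q.~Zhao, Isomonodromy sets of accessory parameters for Heun class equations, arXiv:2101.02864.
\end{thebibliography}
\end{document}
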